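\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title[Information Aggregation under Machine Learning]{A Short Proof of the Limit to Information Aggregation under Machine Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis, Piccione, and Zhang show that when traders form beliefs with Chow-Liu trees, the price of an asset stays bounded away from informational efficiency, however small the supply noise. We give a short, direct proof of their theorem, in which one weighted sum of correlations replaces a data-processing and compactness argument. The proof also makes the bound explicit. The correlation between price and value is at most the larger of two numbers: the correlation achieved by the best single signal, and the square of that achieved by all signals together. With one-dimensional signals and small supply noise, this bound is attained.
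\end{abstract}

\maketitle

\section{Introduction}

A price can reveal only the information on which somebody trades. When traders delegate inference to an algorithm that keeps only the strongest statistical relationships, an informative price competes with the very signals that make it informative. This limits how much a market can learn.

\citet[henceforth EPZ]{epz} formalize the point in the asset market of \citet{hellwig}. Their traders fit a \citet{chowliu} tree (CLT) to the equilibrium distribution of the value, their signals, and the price. With Bayesian traders, the correlation between price and value tends to its full-information level $\rho^*$ as supply noise vanishes. The main result of EPZ, their Theorem 2, is that with CLT traders it remains bounded away from $\rho^*$.

This paper gives a simpler proof of that theorem. The proof in EPZ studies the set of price coefficients and noise levels at which the price is a sufficient statistic. It obtains strict inequalities on that set from the equality case of the data-processing inequality, extends them to a neighborhood by uniform continuity, and uses a subsequence argument to show that every nearly efficient price lies in the neighborhood. It gives no value for the gap. We work with an arbitrary equilibrium and show directly that
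\[
|\rho(p,v)|\le\max\{\rho_1,(\rho^*)^2\}<\rho^*,
\]
where $p$ is the price, $v$ is the value, and $\rho_1$ is the largest correlation between $v$ and a single signal.

Section \ref{sec:clt} records the one property of a CLT that we need: none of its edges is strictly the weakest side of a triangle. Section \ref{sec:model} describes the market and writes aggregate demand as a function of the price plus a nonnegative combination of signals, which we call the order flow.

Section \ref{sec:analysis} puts the two facts together. Suppose the price predicts the value better than any single signal does. Then every signal that is traded on must be at least as correlated with the value as with the price. Summing over signals, the same is true of the order flow. But the price is a noisy observation of the order flow, so its correlation with the value is a product of two correlations, and now neither exceeds $\rho^*$. The order flow also yields a brief proof that an equilibrium exists. Section \ref{sec:examples} shows that the bound is attained when signals are one-dimensional. These last two results are complements, and the proof of the main theorem uses neither.

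The closest work is EPZ, whose proof is the only earlier one we know. The model, the qualitative theorem, the formula for the weights on signals, and the idea of trading a signal-value edge for an edge to the price are theirs. Their Theorem 3 finds the two terms of our bound as equilibrium correlations in a symmetric example. The divergence formula is due to \citet{chowliu}, and exchanging edges is the standard argument for optimal spanning trees \citep{kruskal}. Replacing the price by an informationally equivalent statistic is familiar from \citet{gs} and \citet{hellwig}. Our contribution is to sum the edge inequalities with the traders' own weights, which removes the need for any limiting argument and gives the bound for every economy and every equilibrium. More broadly, beliefs that factorize along a graph follow \citet{spiegler}, and \citet{esw} bound the false correlations that such beliefs can generate.

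\section{Chow-Liu Trees}\label{sec:clt}

Let $N$ be a finite set of jointly normal variables with a nonsingular covariance matrix. We write $\nu$ for their density and for its marginals and conditionals, $\rho$ for correlation, and $\sd$ for standard deviation.

A $1$-order dependence tree $R$ is a directed acyclic graph on $N$ in which each node has at most one parent. It approximates $\nu$ by the product, over nodes, of the density of the node given its parent, if it has one. Regrouping the factors, this approximation is
\begin{equation}\label{eq:factor}
\nu_R=\prod_{a\in N}\nu(a)\prod_{\{a,b\}\in R}\frac{\nu(a,b)}{\nu(a)\nu(b)}.
\end{equation}
Only the undirected edges matter. They form a forest, and every forest arises in this way, by directing edges away from a root in each component. We therefore identify $R$ with its forest, and call it a tree even when it is disconnected.

Take logarithms and expectations in \eqref{eq:factor}. The term for the edge $\{a,b\}$ is the mutual information of a normal pair, $-\frac12\ln(1-\rho(a,b)^2)$. Hence the Kullback-Leibler divergence is
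\begin{equation}\label{eq:kl}
D_{KL}(\nu\|\nu_R)=\kappa+\frac12\sum_{\{a,b\}\in R}\ln\left(1-\rho(a,b)^2\right),
\end{equation}
where $\kappa$ does not depend on $R$. Fix a node $v$. As in EPZ, a tree is \emph{admissible} if it has an edge at $v$. A \emph{CLT} minimizes \eqref{eq:kl} among admissible trees.

\begin{lem}\label{lem:edge}
Let $v,s,p$ be distinct nodes. If some CLT contains $\{v,s\}$, then
\[
|\rho(v,s)|\ge\min\left\{|\rho(v,p)|,|\rho(s,p)|\right\}.
\]
\end{lem}

If both edges to $p$ were stronger than $\{v,s\}$, one of them could take its place. All proofs are in the appendix.

\section{Asset market model}\label{sec:model}

The model is that of EPZ. An asset has value $v\sim N(0,\sigma_v^2)$ and random supply $u\sim N(0,\sigma_u^2)$, with $\sigma_v,\sigma_u>0$. There are $I$ types of trader, each of unit mass. Type $i$ sees the price $p$ and a vector $s^i$ of $J$ signals $s^i_j=v+\epsilon^i_j$. The error $\epsilon^i$ is $N(0,\Sigma^i)$, where $\Sigma^i$ is positive definite with diagonal entries $\sigma_{i,j}^2$. The variables $v,u,\epsilon^1,\dots,\epsilon^I$ are independent, and $\vec s=(s^1,\dots,s^I)$. Holding $x$ units gives type $i$ utility $-\exp(-x(v-p)/r^i)$, where $r^i>0$.

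An affine price $p=\alpha\cdot(1,\vec s,u)$ induces a distribution $\nu^i$ of the variables $N^i=\{v,s^i_1,\dots,s^i_J,p\}$. A trader of type $i$ who uses the tree $R$ on $N^i$ has the belief $\nu^i_R(v\mid s^i,p)$. Let $x^i_R(s^i,p)$ be the demand that maximizes her expected utility under this belief.

\begin{defn}
A \emph{CLT equilibrium} consists of an affine price and a profile $\vec\mu=(\mu^1,\dots,\mu^I)$ of distributions over admissible trees such that:
\begin{enumerate}
\item each $\mu^i$ is supported on CLTs for $\nu^i$; and
\item $\sum_i\sum_R\mu^i(R)\,x^i_R(s^i,p)=u$ for every $(\vec s,u)$.
\end{enumerate}
\end{defn}

In equilibrium the coefficient $\alpha_u$ on $u$ is nonzero, since otherwise aggregate demand would depend on $\vec s$ alone. The covariance matrix of $N^i$ is then nonsingular, so Section \ref{sec:clt} applies.

Given any profile $\vec\mu$, define the \emph{order flow} $y$ and the \emph{net order flow} $z$ by
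\begin{equation}\label{eq:flow}
\gamma^i_j=\frac{r^i}{\sigma_{i,j}^2}\,\mu^i\left(\left\{R:\{v,s^i_j\}\in R\right\}\right),\qquad
y=\sum_{i,j}\gamma^i_js^i_j,\qquad z=y-u.
\end{equation}
Each weight $\gamma^i_j$ is nonnegative, and it is positive only if a tree in use links $s^i_j$ to $v$.

\begin{lem}\label{lem:demand}
For any $\vec\mu$ and any affine price with $\alpha_u\ne0$, aggregate demand equals $y$ plus an affine function of $p$.
\end{lem}

Market clearing thus makes $z$ an affine function of $p$. Observing the price amounts to observing the order flow with noise $u$.

\section{Analysis}\label{sec:analysis}

We first confirm that there are equilibria to speak of, and then bound the information in their prices.

\subsection{Existence}

\begin{thm}[EPZ, Theorem 1]\label{thm:exist}
Every economy described above has a CLT equilibrium.
\end{thm}

EPZ apply Kakutani's theorem to perturbed profiles, which give every tree positive mass, and then pass to a limit. Fitting the trees to $z$ in place of $p$ makes the perturbation unnecessary, because $z$ is nondegenerate and continuous in $\vec\mu$ even when nobody trades on a signal. A suitable multiple of $z$ then clears the market.

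\subsection{Equilibrium information}

Let
\[
\rho^*=\rho\left(E[v\mid\vec s\,],v\right),\qquad
\rho_1=\max_{i,j}\rho(v,s^i_j),\qquad
\bar\rho=\max\left\{\rho_1,(\rho^*)^2\right\}.
\]
These numbers depend only on $\sigma_v$ and $\Sigma^1,\dots,\Sigma^I$. The main result is the following explicit form of Theorem 2 of EPZ.

\begin{thm}\label{thm:main}
Let $I>1$. For all $\sigma_u>0$ and all risk tolerances, every CLT equilibrium satisfies
\[
|\rho(p,v)|\le\bar\rho<\rho^*.
\]
In particular, $\rho(p,v)^2<(\rho^*)^2-\delta$ for $\delta=\frac12\left((\rho^*)^2-\bar\rho^{\,2}\right)>0$.
\end{thm}

The two terms in $\bar\rho$ correspond to the two ways in which a signal can keep its edge to the value in Lemma \ref{lem:edge}. It may predict the value at least as well as the price does, in which case $|\rho(p,v)|\le\rho_1$. If no signal does so, then each signal in the order flow satisfies $\rho(z,s^i_j)\le\rho(v,s^i_j)$. These inequalities add up to $\rho(z,y)\le\rho(v,y)$, and so
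\[
\rho(v,z)=\rho(v,y)\,\rho(z,y)\le\rho(v,y)^2\le(\rho^*)^2.
\]
In words, the price cannot track the order flow more closely than the order flow tracks the value.

\section{Examples}\label{sec:examples}

Consider one-dimensional signals, as in \citet{hellwig}. Traders may differ in both precision and risk tolerance.

\begin{thm}\label{thm:sharp}
Let $I>1$ and $J=1$. For all sufficiently small $\sigma_u>0$, some CLT equilibrium has $\rho(p,v)=\bar\rho$.
\end{thm}

In these economies, the conclusion of Theorem 2 of EPZ therefore holds exactly when $\delta<(\rho^*)^2-\bar\rho^{\,2}$. For instance, take $I=5$ and let the value and all errors have unit variance. Then $(\rho^*)^2=\bar\rho=5/6$. The pooled signals explain $30/36$ of the variance of $v$, while no equilibrium price explains more than $25/36$. For identical traders, Theorem \ref{thm:sharp} recovers the correlations computed in Theorem 3 of EPZ.\footnote{That theorem displays the two values as lower bounds, with equality when some traders rely on the price alone. The inequalities should be read in the opposite direction: the weights in \eqref{eq:flow} are bounded, so $\rho(p,v)\to0$ as $\sigma_u\to\infty$.}

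\section{Conclusion}

The failure of aggregation in a CLT market follows from one inequality for each traded signal, summed with the weights that those signals receive in aggregate demand. Supply noise and risk tolerance affect the weights but not their signs, which is why the bound is uniform in both. The bound holds for signals of any dimension. We have not determined the best bound for each given covariance structure when $J>1$.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:edge}}

Delete $\{v,s\}$ from the CLT, which disconnects $v$ from $s$. If $p$ is now outside the component of $v$, add $\{v,p\}$; otherwise add $\{s,p\}$. Either way the new edge joins two components and leaves $v$ connected to $p$, so the result is an admissible tree. By \eqref{eq:kl} and optimality, the absolute correlation on the new edge is at most $|\rho(v,s)|$. \qed

\subsection{Proof of Lemma \ref{lem:demand}}

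Write $\nu$ for $\nu^i$. Collecting the factors of \eqref{eq:factor} that involve $v$,
\[
\nu_R(v\mid s^i,p)\propto\nu(v)\prod_{a:\{v,a\}\in R}\nu(a\mid v).
\]
This is a normal density in $v$, say with mean $m$ and variance $V$. The optimal demand is $r^i(m-p)/V$, which is $r^i$ times the derivative of the log density at $v=p$. Hence
\begin{equation}\label{eq:demand}
\frac{x^i_R(s^i,p)}{r^i}=-\frac{p}{\sigma_v^2}
+\sum_{j:\{v,s^i_j\}\in R}\frac{s^i_j-p}{\sigma_{i,j}^2}
+\mathbf 1_{\{v,p\}\in R}\,\partial_v\ln\nu(p\mid v)\Big|_{v=p}.
\end{equation}
The last term is affine in $p$ because $\ln\nu(p\mid v)$ is quadratic. Multiply by $r^i\mu^i(R)$ and sum over $i$ and $R$. \qed

\subsection{Proof of Theorem \ref{thm:exist}}

For every $\vec\mu$, the vector $(v,s^i,z)$ has a nonsingular covariance matrix that is continuous in $\vec\mu$. Map $\vec\mu$ to the set of profiles whose $i$th component is supported on CLTs for $(v,s^i,z)$, with $z$ in the role of $p$. This correspondence acts on a product of simplices and has nonempty convex values. By \eqref{eq:kl}, its graph is closed. So it has a fixed point \citep{kakutani}.

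Take any fixed point $\vec\mu$ and let $p=\lambda z$ with $\lambda>0$. Scaling changes no correlation, so condition (1) of equilibrium holds. Given $v$, the variable $z$ is $N(gv,\omega^2)$, where $g=\sum_{i,j}\gamma^i_j\ge0$ and $\omega>0$. The derivative in \eqref{eq:demand} is thus $g(z-gp)/\omega^2$. Aggregate demand is therefore $y+Az-Bp$, for constants $A\ge0$ and $B>0$ that do not depend on $\lambda$. With $\lambda=(1+A)/B$, it equals $y-z=u$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix an equilibrium. By Lemma \ref{lem:demand} and market clearing, $z=y-u$ is an affine function of $p$. It is not constant, since $\Var(z)\ge\sigma_u^2$. So $z$ and $p$ have the same absolute correlation with every variable.

If $|\rho(v,z)|\le\rho_1$, the bound holds. Suppose instead that $|\rho(v,z)|>\rho_1$, so that in particular $y\ne0$. Whenever $\gamma^i_j>0$, some CLT contains $\{v,s^i_j\}$, and Lemma \ref{lem:edge} gives
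\[
\rho(z,s^i_j)\le\rho(v,s^i_j).
\]
Multiply by $\gamma^i_j\sd(s^i_j)/\sd(y)$ and sum, to get
\[
\rho(z,y)\le\rho(v,y).
\]
Because $u$ is independent of $(v,y)$, we have $\rho(z,y)=\sd(y)/\sd(z)>0$ and $\Cov(v,z)=\Cov(v,y)$. Therefore
\[
0<\rho(v,z)=\rho(v,y)\,\rho(z,y)\le\rho(v,y)^2\le(\rho^*)^2.
\]
The last step is the Cauchy-Schwarz inequality applied to $\Cov(v,y)=\Cov(E[v\mid\vec s\,],y)$, as $\sd(E[v\mid\vec s\,])=\rho^*\sigma_v$. This proves $|\rho(p,v)|\le\bar\rho$.

It remains to check that $\bar\rho<\rho^*$. For any $i,j$ and any other type $k\ne i$,
\[
0<\Var(v\mid\vec s\,)\le\Var(v\mid s^i_j,s^k_1)
=\left(\sigma_v^{-2}+\sigma_{i,j}^{-2}+\sigma_{k,1}^{-2}\right)^{-1}<\Var(v\mid s^i_j).
\]
Since $\Var(v\mid\vec s\,)=\sigma_v^2(1-(\rho^*)^2)$ and $\Var(v\mid s^i_j)=\sigma_v^2(1-\rho(v,s^i_j)^2)$, it follows that $0<\rho_1<\rho^*<1$. Both terms of $\bar\rho$ are thus below $\rho^*$. \qed

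\subsection{Proof of Theorem \ref{thm:sharp}}

Choose units so that $\sigma_v=1$. Write $\sigma_i$ for $\sigma_{i,1}$, and label types so that $\sigma_1$ is smallest. With $T=\sum_i\sigma_i^{-2}$, we have $(\rho^*)^{-2}=1+1/T$ and $\rho_1^{-2}=1+\sigma_1^2$. Put $c=1/\bar\rho-1$, so that $0<c\le1/T$. Define
\[
w_i=c/\sigma_i^2\quad(i\ge2),\qquad w_1=1-\sum_{i\ge2}w_i,\qquad Y=\sum_iw_is^i.
\]
Then $w_1<1$ and $w_1\sigma_1^2\ge c$, with equality if $\bar\rho=(\rho^*)^2$. It follows that
\[
\Var(Y)=1+\sum_iw_i^2\sigma_i^2\le1+w_1\sigma_1^2<\bar\rho^{\,-2}.
\]
Indeed, $1+w_1\sigma_1^2$ equals $1/\bar\rho$ if $\bar\rho=(\rho^*)^2$, and it is less than $1+\sigma_1^2=\bar\rho^{\,-2}$ if $\bar\rho=\rho_1$. Choose $\eta>0$ with $\Var(Y)+\eta^2=\bar\rho^{\,-2}$, and let $Z=Y-\eta u/\sigma_u$. Then
\[
\rho(Z,v)=\bar\rho\ge\rho(v,s^i),\qquad
\rho(Z,s^i)=\bar\rho\,(1+w_i\sigma_i^2)\,\rho(v,s^i)\ge\rho(v,s^i).
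\]
The second inequality binds unless $i=1$ and $\bar\rho>(\rho^*)^2$, and in that case the first binds. So for every type, $\{v,s^i\}$ ties for the weakest side of the triangle on $v,s^i,Z$. By \eqref{eq:kl}, some CLT for $(v,s^i,Z)$ contains this edge and another omits it.

Let $\mu^i$ put mass $\sigma_uw_i\sigma_i^2/(\eta r^i)$ on the former and the rest on the latter. This is possible for small $\sigma_u$, since $w_i$ and $\eta$ do not depend on $\sigma_u$. By \eqref{eq:flow}, $z=(\sigma_u/\eta)Z$. Hence $\vec\mu$ is a fixed point in the proof of Theorem \ref{thm:exist}, and the price $p=\lambda z$ constructed there has $\rho(p,v)=\bar\rho$. \qed

\end{document}
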